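\documentclass[reqno, 11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}

\title[KdV limit for FPU by relative energy]{A relative energy proof of the Korteweg--de Vries limit for the Fermi--Pasta--Ulam system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Kwak and Yang proved that solutions of the infinite Fermi--Pasta--Ulam (FPU) system with lattice spacing $h$ and data bounded in $H^s$, $\frac34<s\le1$, stay within $O(h^{2s/5})$ in $L^2$ of two counter-propagating Korteweg--de Vries (KdV) waves. We give a short proof of this theorem. It consists of one energy identity on the lattice, applied to an explicit approximate solution made of mollified KdV waves. We need no dispersive estimate and no bound above $L^2$ for the lattice flow. The only outside input is the standard Cauchy theory for KdV.
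\end{abstract}

\maketitle

\section{Introduction}

The Fermi--Pasta--Ulam (FPU) system is a chain of particles joined by identical nonlinear springs. In the numerical experiments of \cite{FPU}, its long waves recurred instead of thermalizing. Zabusky and Kruskal \cite{ZK} traced this behavior to the Korteweg--de Vries (KdV) equation, which formally governs long waves of small amplitude. For solitary waves, the connection was made rigorous by Friesecke and Pego \cite{FP}.

For general solutions, Schneider and Wayne \cite{SW} justified the approximation by two counter-propagating KdV waves. They used energy estimates and required smooth, spatially decaying data; see also \cite{DP,KP}. Hong, Kwak and Yang \cite{HKY} removed the decay assumption and lowered the regularity to $H^s$, $s>\frac34$, by treating FPU as a dispersive equation. Their result has recently been extended. Koch and Liu \cite{KL} reach $s>-\frac34$ for short times and $s=0$ for all times, with the error measured in negative Sobolev norms. Hong and Jang \cite{HJ} obtain the $L^2$ rate $h^{2s/5}$ for $0<s\le1$ on arbitrary time intervals. We refer to \cite{KL-Toda} for the Toda lattice and to \cite{KY} for periodic chains.

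The proofs in \cite{HKY,KL,HJ} all construct a Cauchy theory for the lattice that is uniform in the spacing, by means of multilinear estimates in Bourgain spaces or in $U^p$ and $V^p$ spaces. The purpose of this article is to show that the theorem of \cite{HKY} does not need such a theory.

We first describe the problem. Suppose that the potential satisfies
\begin{equation}\label{V}
V\in C^4(\R),\quad V(0)=V'(0)=0,\quad a:=V''(0)>0,\quad b:=V'''(0)\ne0,
\end{equation}
and let $c=\sqrt a$ be the sound speed. The relative displacement $r:\R\times\Z\to\R$ of neighboring particles obeys
\begin{equation}\label{FPU0}
\pa_t^2r=\Delta_1V'(r),\qquad\text{where}\quad\Delta_hf:=\frac{f(\cdot+h)+f(\cdot-h)-2f}{h^2}.
\end{equation}
For $h\in(0,1]$, the substitution $r(t,x)=h^2\tilde r_h(h^3t,hx)$ turns \eqref{FPU0} into the following equation on $h\Z$:
\begin{equation}\label{FPU}
\boxed{\quad\textup{(FPU)}\qquad\pa_t^2\tilde r_h=h^{-6}\Delta_hV'(h^2\tilde r_h),\qquad(\tilde r_h,\pa_t\tilde r_h)(0)=(\tilde r_{h,0},\tilde r_{h,1}).\quad}
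\end{equation}
The limiting equations, posed on $\R$, are
\begin{equation}\label{KdV}
\boxed{\quad\textup{(KdV)}\qquad\pa_tw^\pm\pm\frac{c}{24}\pa_x^3w^\pm\pm\frac{b}{4c}\pa_x\big((w^\pm)^2\big)=0.\quad}
\end{equation}

The lattice Fourier transform and Sobolev norms are
\[
\mathcal F_hf(\xi)=h\sum_{x\in h\Z}f(x)e^{-ix\xi},\qquad
\|f\|_{H^s_h}^2=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}(1+\xi^2)^s|\mathcal F_hf(\xi)|^2d\xi.
\]
We put $L^2_h=H^0_h$, so that $\|f\|_{L^2_h}^2=h\sum_{x\in h\Z}|f(x)|^2$. Let $\nabla_h$ be the Fourier multiplier with symbol $\frac{2i}{h}\sin\frac{h\xi}{2}$, $|\xi|\le\frac\pi h$. It preserves real-valued functions, it is injective and skew-adjoint on $L^2_h$ with norm $2/h$, and $\nabla_h^2=\Delta_h$. Finally, $l_hf$ denotes the function on $\R$ that agrees with $f$ on $h\Z$ and is affine between consecutive lattice points.

\begin{theorem}[KdV limit for FPU]\label{main}
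Assume \eqref{V} and let $R>0$. There are $h_0\in(0,1]$ and $T_0>0$, depending only on $V$ and $R$, with the following property. Let $s\in(\frac34,1]$, $h\in(0,1]$ and $T>0$, where either $T\le T_0$ or $h\le h_0$. Suppose that
\[
\big\|\big(\tilde r_{h,0},h^2\nabla_h^{-1}\tilde r_{h,1}\big)\big\|_{H^s_h\times H^s_h}\le R.
\]
Then \eqref{FPU} has a unique solution $\tilde r_h\in C^2([-T,T];H^s_h)$. Let $w^\pm\in C([-T,T];H^s(\R))$ solve \eqref{KdV} with
\[
w^\pm(0)=\tfrac12l_h\big(\tilde r_{h,0}\mp c^{-1}h^2\nabla_h^{-1}\tilde r_{h,1}\big).
\]
Then the following estimates hold with $C=C(V,R,s,T)$.

\noindent$(i)$ (Continuum limit)
\begin{equation}\label{continuum}
\sup_{|t|\le T}\big\|l_h\tilde r_h(t,x)-w^+(t,x-\tfrac{ct}{h^2})-w^-(t,x+\tfrac{ct}{h^2})\big\|_{L^2_x(\R)}\le Ch^{\frac{2s}5}.
\end{equation}
$(ii)$ (Small amplitude limit) The solution $r(t,x)=h^2\tilde r_h(h^3t,hx)$ of \eqref{FPU0} satisfies
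\begin{equation}\label{small}
\sup_{|t|\le T/h^3}\Big\|l_1r(t,x)-h^2\sum_\pm w^\pm\big(h^3t,h(x\mp ct)\big)\Big\|_{L^2_x(\R)}\le Ch^{\frac32+\frac{2s}5}.
\end{equation}
\end{theorem}

The case $T=T_0$ is the main theorem of \cite{HKY}.\footnote{We refer to the arXiv version of \cite{HKY}. There $V\in C^5$, and the wave speed and the KdV data are written for $a=1$, the normalization used in its proof. The quadratic term in its differential form of KdV has the opposite sign to the one in the integral equation that its proof uses. Equation \eqref{KdV} agrees with that integral equation, and with \cite{HJ}.} The proof also allows $V\in C^4$ and, for small $h$, any $T$. These two extensions are already contained in \cite{HJ}, for a different interpolation operator. Our contribution is the proof.

The argument rests on two observations. First, the energy of an FPU solution relative to an approximate solution $\rho$ grows at a rate controlled by $h^2\|\pa_t\rho\|_{L^\infty}$. For a sum of two traveling KdV waves, this is essentially $\sum_\pm\|\pa_xw^\pm\|_{L^\infty}$, which is integrable in time when $s>\frac34$ by the work of Kenig, Ponce and Vega \cite{KPV91,KPV93}. Thus all the regularity is demanded of the KdV solution, and none of the lattice solution.

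Second, rough KdV waves give a good approximate solution once they are mollified at a scale $\delta$. The residual then has three main parts:
\[
\underbrace{h^2\delta^{s-5}}_{\text{fifth-order dispersion}}\quad+\quad\underbrace{\delta^s}_{\text{mollification}}\quad+\quad\underbrace{h\delta^{-1}}_{\text{collision of the two waves}}.
\]
Each is estimated in a few lines, and the choice $\delta=h^{2/5}$ gives the rate in \eqref{continuum}. The collision term is usually handled by spatial decay. Here it is handled by the maximal function bound for KdV and a linear change of variables.

The tools are known, and we record their origin. The scheme of a corrected ansatz followed by an energy estimate for the error is that of Schneider and Wayne \cite{SW}. The relative energy is due to Dafermos \cite{Daf} and DiPerna \cite{DiP}, and Han-Kwan \cite{HK} used it to derive KdV from a kinetic model. The commutator identity in Lemma \ref{lem:moll} is a form of that of Constantin, E and Titi \cite{CET}. The frequency threshold $h^{-2/5}$ comes from \cite{HKY}, and the transversality of the two waves is exploited on the Fourier side in \cite{HKY,KL}. For the good Boussinesq equation, Harrop-Griffiths \cite{HG} also uses an energy estimate for smooth solutions, but passes to rough data through a uniform low-regularity Cauchy theory.

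We do not recover the range $s\le\frac34$ treated in \cite{KL,HJ}, because the KdV bounds that we quote require $s>\frac34$.

\subsection{Organization of the paper}
Section \ref{sec:outline} reduces Theorem \ref{main} to a stability estimate and a consistency estimate. Section \ref{sec:pre} contains three elementary lemmas and the quoted KdV theorem. Stability is proved in Section \ref{sec:stab} and consistency in Section \ref{sec:res}. They are combined in Section \ref{sec:conv}.

\subsection{Notations}
All functions are real-valued. The spaces $L^p$ and $H^s$ are taken over $\R$, and a subscript $h$ indicates the lattice $h\Z$. The inner product of $L^2_h$ is $\la\cdot,\cdot\ra$. Time norms are over $[-T,T]$. We write $A\ls B$ if $A\le CB$, where $C$ may depend on $V,R,s,T$ but not on $h$. When a continuous function on $\R$ is used as a lattice function, its restriction to $h\Z$ is meant. On $\R$, the multiplier with symbol $\frac{2i}h\sin\frac{h\xi}2$ is also denoted by $\nabla_h$.

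\section{Outline of the proof}\label{sec:outline}

We may assume that $a=b=1$. Indeed, $\frac ba\tilde r_h(t/c,x)$ solves \eqref{FPU} with the potential $\frac{b^2}{a^3}V(\frac ab\,\cdot)$, and the same substitution normalizes \eqref{KdV}, its data and the wave speed. From now on we write $r$ for $\tilde r_h$, and we fix $\eta>0$ such that
\begin{equation}\label{eta}
\tfrac12\le V''\le2\quad\text{on }[-\eta,\eta].
\end{equation}

\subsection{FPU as a first-order system}
Let $V_h(y)=h^{-4}V(h^2y)$ and consider
\begin{equation}\label{system}
\boxed{\quad\pa_tr=h^{-2}\nabla_hp,\qquad\pa_tp=h^{-2}\nabla_hV_h'(r),\quad}
\end{equation}
with data $(r_0,p_0)=(\tilde r_{h,0},h^2\nabla_h^{-1}\tilde r_{h,1})$. Since $\nabla_h^2=\Delta_h$, the first component of a solution solves \eqref{FPU}. For any pair $(\rho,\sigma)\in C^1([-T,T];L^2_h\times L^2_h)$, define the residuals
\begin{equation}\label{residual}
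F=\pa_t\rho-h^{-2}\nabla_h\sigma,\qquad G=\pa_t\sigma-h^{-2}\nabla_hV_h'(\rho).
\end{equation}

\begin{proposition}[Stability]\label{prop:stab}
Let $(r,p)\in C^1([-T,T];L^2_h\times L^2_h)$ solve \eqref{system}, and suppose that $h^2|r|\le\eta$ and $h^2|\rho|\le\eta$ on $[-T,T]\times h\Z$. Then $e(t):=\|(r-\rho,p-\sigma)(t)\|_{L^2_h}$ satisfies
\[
\sup_{|t|\le T}e(t)\le C\exp\big(Ch^2\|\pa_t\rho\|_{L^1_tL^\infty_h}\big)\Big(e(0)+\|(F,G)\|_{L^1_tL^2_h}\Big),
\]
where $C$ depends only on $V$.
\end{proposition}

\subsection{From KdV to an approximate solution of FPU}
Fix a Schwartz function $\phi$ with $\int\phi=1$ whose Fourier transform is supported in $[-1,1]$. Set
\[
\delta=h^{2/5},\qquad\phi_\delta=\delta^{-1}\phi(\cdot/\delta).
\]
Given solutions $w^\pm$ of \eqref{KdV}, we translate, mollify and square them:
\[
v^\pm(t,x)=w^\pm(t,x\mp\tfrac t{h^2}),\qquad u^\pm=\phi_\delta*v^\pm,\qquad z^\pm=\tfrac14(u^\pm)^2.
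\]
The approximate solution is
\begin{equation}\label{ansatz}
\boxed{\quad\rho=u^++u^-,\qquad\sigma=(u^-+h^2z^-)-(u^++h^2z^+).\quad}
\end{equation}
The corrector $h^2z^\pm$ is the quadratic term in the simple wave relation $p=\mp\int_0^r\sqrt{V_h''}$ for the continuum version of \eqref{system}.

\begin{proposition}[Consistency]\label{prop:cons}
Let $s\in(\frac34,1]$, $h\in(0,1]$ and $\|w^\pm(0)\|_{H^s}\le R$. Then the pair \eqref{ansatz} belongs to $C^1([-T,T];L^2_h\times L^2_h)$, and
\begin{align}
\|\rho\|_{L^\infty_tL^\infty_h}+\|z^\pm\|_{L^\infty_tL^2_h}+h^2\|\pa_t\rho\|_{L^1_tL^\infty_h}&\ls1,\label{cons1}\\
\|l_hu^\pm-v^\pm\|_{L^\infty_tL^2_x}&\ls\delta^s,\label{cons2}\\
\|(F,G)\|_{L^1_tL^2_h}&\ls\delta^s.\label{cons3}
\end{align}
\end{proposition}

By \eqref{cons2}, the approximate solution is close to the FPU data at $t=0$ and to the KdV waves at all times. By \eqref{cons1}, \eqref{cons3} and Proposition \ref{prop:stab}, it remains close to the FPU solution.

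\section{Preliminaries}\label{sec:pre}

\subsection{Sampling and linear interpolation}

\begin{lemma}[Sampling]\label{lem:samp}
If $f\in L^2(\R)$ and $\hat f$ is supported in $[-\frac\pi h,\frac\pi h]$, then $\|f\|_{L^2_h}=\|f\|_{L^2}$ and $\nabla_h(f|_{h\Z})=(\nabla_hf)|_{h\Z}$.
\end{lemma}

\begin{proof}
At points $x\in h\Z$, the formula $f(x)=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}\hat f(\xi)e^{ix\xi}d\xi$ is the lattice inversion formula. Hence $\mathcal F_h(f|_{h\Z})=\hat f$ on $[-\frac\pi h,\frac\pi h]$, and both claims follow.
\end{proof}

\begin{lemma}[Linear interpolation]\label{lem:int}
For $g\in L^2_h$, $f\in H^1(\R)$ and $0\le s\le1$,
\[
\|g\|_{L^2_h}\le\sqrt3\,\|l_hg\|_{L^2},\qquad\|l_hg\|_{H^s}\le\|g\|_{H^s_h},\qquad\|l_hf-f\|_{L^2}\le h\|f'\|_{L^2}.
\]
\end{lemma}

\begin{proof}
On a cell $I$ with endpoint values $\alpha$ and $\beta$, the integral $\int_I(l_hg)^2=\frac h3(\alpha^2+\alpha\beta+\beta^2)$ lies between $\frac h6(\alpha^2+\beta^2)$ and $\frac h2(\alpha^2+\beta^2)$. Summing gives the first bound, and the second for $s=0$. Since $|e^{ih\xi}-1|\le h|\xi|$ and $\|(l_hg)'\|_{L^2}=h^{-1}\|g(\cdot+h)-g\|_{L^2_h}$, the second bound holds for $s=1$, hence for $0\le s\le1$ by interpolation. Finally, $f-l_hf$ vanishes at the endpoints of $I$, and its derivative on $I$ is $f'$ minus the mean of $f'$. Therefore $\|f-l_hf\|_{L^2(I)}\le h\|f'\|_{L^2(I)}$.
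\end{proof}

\subsection{Mollification}

\begin{lemma}[Commutator estimate]\label{lem:moll}
Let $0<s\le1$, $v\in H^s(\R)$ and $u=\phi_\delta*v$. Then $\|u-v\|_{L^2}\ls\delta^s\|v\|_{H^s}$. If also $v'\in L^\infty$, then
\[
\big\|\pa_x\big(\phi_\delta*(v^2)-u^2\big)\big\|_{L^2}\ls\delta^s\|v'\|_{L^\infty}\|v\|_{H^s}.
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\|v(\cdot-y)-v(\cdot-y')\|_{L^2}\le2|y-y'|^s\|v\|_{H^s}$. In $L^\infty$, the same difference is at most $|y-y'|\|v'\|_{L^\infty}$. Averaging against $\phi_\delta(y')\,dy'$ gives
\[
\|v(\cdot-y)-u\|_{L^2}\ls(|y|+\delta)^s\|v\|_{H^s},\qquad\|v(\cdot-y)-u\|_{L^\infty}\ls(|y|+\delta)\|v'\|_{L^\infty}.
\]
The first claim is the case $y=0$. For the second, expanding the square and using $\int\phi_\delta'=0$ shows that
\[
\pa_x\big(\phi_\delta*(v^2)-u^2\big)(x)=\int_\R\phi_\delta'(y)\big(v(x-y)-u(x)\big)^2dy.
\]
We bound one factor of the square in $L^2$ and the other in $L^\infty$, and use $\int|\phi_\delta'(y)|(|y|+\delta)^{1+s}dy\ls\delta^s$.
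\end{proof}

\subsection{Bounds for KdV}
The following theorem is the only result that we quote. It involves neither the lattice nor the parameter $h$.

\begin{theorem}[Cauchy theory for KdV]\label{thm:KdV}
Let $s\in(\frac34,1]$ and $R,T>0$. If $\|w^\pm(0)\|_{H^s}\le R$, then \eqref{KdV} has a unique solution $w^\pm\in C([-T,T];H^s)$, and
\begin{equation}\label{KPV}
\|w^\pm\|_{L^\infty_tH^s_x}+\|\pa_xw^\pm\|_{L^4_tL^\infty_x}+\|w^\pm\|_{L^2_xL^\infty_t}\le C(s,R,T).
\end{equation}
\end{theorem}

For $T$ small in terms of $s$ and $R$, existence and \eqref{KPV} are the local theorem of Kenig, Ponce and Vega; see \cite{KPV91} and \cite[Theorem 2.1]{KPV93}. Uniqueness in $C_tH^s$ is due to Zhou \cite{Zhou}. The $H^s$ norm of the solution stays bounded in terms of $s$, $R$ and $T$ by Bourgain's theory \cite{Bou}. (It is even bounded uniformly in time, by \cite{KVZ} for $s<1$ and by the classical conservation laws for $s=1$.) Hence finitely many applications of the local theorem cover any interval $[-T,T]$.

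\section{Stability and well-posedness of FPU}\label{sec:stab}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Define the relative energy
\[
E(t)=h\sum_{x\in h\Z}\Big\{\tfrac12(p-\sigma)^2+V_h(r)-V_h(\rho)-V_h'(\rho)(r-\rho)\Big\},
\]
and let $D=V_h'(r)-V_h'(\rho)$. We have $V_h''(y)=V''(h^2y)$ and $V_h'''(y)=h^2V'''(h^2y)$. Thus \eqref{eta} and Taylor's theorem give
\begin{equation}\label{coercive}
\tfrac14e^2\le E\le e^2,\qquad|D|\le2|r-\rho|,\qquad|D-V_h''(\rho)(r-\rho)|\le Ch^2(r-\rho)^2.
\end{equation}
Since $L^2_h\subset L^\infty_h$, we may differentiate $E$ term by term:
\[
E'=\la p-\sigma,\pa_t(p-\sigma)\ra+\la D,\pa_t(r-\rho)\ra+\la D-V_h''(\rho)(r-\rho),\pa_t\rho\ra.
\]
By \eqref{system} and \eqref{residual},
\[
\pa_t(r-\rho)=h^{-2}\nabla_h(p-\sigma)-F,\qquad\pa_t(p-\sigma)=h^{-2}\nabla_hD-G.
\]
The terms containing $h^{-2}$ cancel, because $\nabla_h$ is skew-adjoint. This leaves
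\begin{equation}\label{identity}
E'=-\la p-\sigma,G\ra-\la D,F\ra+\la D-V_h''(\rho)(r-\rho),\pa_t\rho\ra.
\end{equation}
By \eqref{coercive}, it follows that
\[
|E'|\le C\|(F,G)\|_{L^2_h}\sqrt E+Ch^2\|\pa_t\rho\|_{L^\infty_h}E.
\]
We apply Gronwall's inequality to $\sqrt{E+\varepsilon}$, forward and backward in time, and let $\varepsilon\to0$.
\end{proof}

The same identity provides the solution itself.

\begin{lemma}[Well-posedness of FPU]\label{lem:exist}
Let $\|(r_0,p_0)\|_{L^2_h}\le R$. There are $h_0\in(0,1]$ and $T_0>0$, depending only on $V$ and $R$, such that if $T\le T_0$ or $h\le h_0$, then \eqref{system} has a unique solution on $[-T,T]$, and $\|(r,p)(t)\|_{L^2_h}\le2R$ there. If $h\le h_0$, then also $h^2|r|\le\eta$.
\end{lemma}

\begin{proof}
Recall that $\nabla_h$ has norm $2/h$, and note that $\|r\|_{L^\infty_h}\le h^{-1/2}\|r\|_{L^2_h}$. Hence \eqref{system} is an ordinary differential equation in $L^2_h\times L^2_h$. Its vector field is bounded and Lipschitz on each ball, uniformly for $h$ in compact subsets of $(0,1]$.

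Choose $h_0\in(0,1]$ with $3Rh_0^{3/2}\le\eta$, and let $h\le h_0$. As long as $\|(r,p)\|_{L^2_h}\le3R$, we have $h^2|r|\le\eta$. Then \eqref{identity} with $\rho=\sigma=0$ shows that $E$ is constant, and \eqref{coercive} improves the bound to $2R$. By continuity, the solution is global and obeys this bound. For $h\in[h_0,1]$, Picard's theorem on the ball of radius $2R$ gives $T_0$.
\end{proof}

\section{Residual estimates: proof of Proposition \ref{prop:cons}}\label{sec:res}

We use repeatedly that $h^2=\delta^5$ and $\delta\le1$.

\subsection{Basic bounds}
The functions $u^\pm$ have Fourier support in $|\xi|\le1/\delta$. So $u^\pm$, $z^\pm$ and $u^+u^-$ have Fourier support in $|\xi|\le2/\delta\le\pi/h$. By Lemma \ref{lem:samp}, we may compute with these functions and their derivatives on $\R$ instead of $h\Z$.

By \eqref{KPV}, the embedding $H^s\subset L^\infty$ and Young's inequality, we have, uniformly in $t$,
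\begin{equation}\label{basic}
\|v^\pm\|_{H^s\cap L^\infty}+\|u^\pm\|_{H^s\cap L^\infty}+\|z^\pm\|_{L^2}\ls1.
\end{equation}
Translating and mollifying \eqref{KdV} gives
\begin{equation}\label{d}
\pa_tu^\pm\pm h^{-2}\pa_xu^\pm=d^\pm,\qquad d^\pm:=\mp\tfrac1{24}\phi_\delta'''*v^\pm\mp\tfrac14\phi_\delta'*(v^\pm)^2.
\end{equation}
In particular, $u^\pm$ and $z^\pm$ belong to $C^1_tL^2_x$, and hence to $C^1_tL^2_h$. By Young's inequality and \eqref{basic},
\begin{equation}\label{dbound}
h^2\|d^\pm\|_{L^2\cap L^\infty}\ls h^2\delta^{-3}=\delta^2.
\end{equation}
Therefore $h^2\|\pa_tu^\pm\|_{L^\infty}\ls\|\pa_xw^\pm\|_{L^\infty}+1$, and \eqref{cons1} follows from \eqref{KPV} and \eqref{basic}. Next, Lemmas \ref{lem:int} and \ref{lem:moll} give
\[
\|l_hu^\pm-v^\pm\|_{L^2}\le h\|\pa_xu^\pm\|_{L^2}+\|u^\pm-v^\pm\|_{L^2}\ls h\delta^{-1}+\delta^s\ls\delta^s,
\]
which is \eqref{cons2}. It remains to prove \eqref{cons3}.

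\subsection{Computation of the residuals}
Define
\[
f^\pm=\pa_tu^\pm\pm h^{-2}\nabla_h(u^\pm+h^2z^\pm),\qquad g^\pm=h^2\pa_tz^\pm\pm\nabla_hz^\pm,
\]
and let $\mathcal R=V_h'(\rho)-\rho-\frac{h^2}2\rho^2$. From \eqref{ansatz},
\[
\pa_t\sigma=\sum_\pm\Big\{h^{-2}\nabla_hu^\pm+2\nabla_hz^\pm\mp(f^\pm+g^\pm)\Big\}.
\]
Since $2z^++2z^-=\frac12\rho^2-u^+u^-$, the residuals are
\begin{equation}\label{FG}
F=f^++f^-,\qquad G=\sum_\pm\mp(f^\pm+g^\pm)-\nabla_h(u^+u^-)-h^{-2}\nabla_h\mathcal R.
\end{equation}
We show that each term is $O(\delta^s)$ in $L^1_tL^2_h$.

\subsection{The single-wave terms}
By \eqref{d} and $\pa_tz^\pm=\frac12u^\pm\pa_tu^\pm$,
\begin{align*}
\pm f^\pm&=\Big(\frac{\nabla_h-\pa_x}{h^2}-\frac{\pa_x^3}{24}\Big)u^\pm+(\nabla_h-\pa_x)z^\pm-\frac14\pa_x\Big(\phi_\delta*(v^\pm)^2-(u^\pm)^2\Big),\\
g^\pm&=\tfrac12h^2u^\pm d^\pm\pm(\nabla_h-\pa_x)z^\pm.
\end{align*}
By Taylor's theorem for the sine, the operator acting on $u^\pm$ in the first line has symbol $O(h^2|\xi|^5)$, and $\nabla_h-\pa_x$ has symbol $O(h^2|\xi|^3)$. We use the Fourier supports, \eqref{basic}, \eqref{dbound} and Lemma \ref{lem:moll} to obtain
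\[
\|f^\pm\|_{L^2}+\|g^\pm\|_{L^2}\ls h^2\delta^{s-5}+h^2\delta^{-3}+\delta^s\|\pa_xw^\pm\|_{L^\infty}\ls\delta^s\big(1+\|\pa_xw^\pm\|_{L^\infty}\big).
\]
By \eqref{KPV}, the time integral of the right side is $O(\delta^s)$.

\subsection{The collision term}
Let $m^\pm=|\phi_\delta|*\sup_{|t|\le T}|w^\pm(t,\cdot)|$. Then $|u^\pm(t,x)|\le m^\pm(x\mp\frac t{h^2})$, and $\|m^\pm\|_{L^2}\ls1$ by the last bound in \eqref{KPV}. The change of variables $(t,x)\mapsto(x-\frac t{h^2},x+\frac t{h^2})$ has Jacobian $2/h^2$, so
\[
\|u^+u^-\|_{L^2_tL^2_x}^2\le\iint_{\R^2}m^+(x-\tfrac t{h^2})^2\,m^-(x+\tfrac t{h^2})^2\,dx\,dt=\frac{h^2}2\|m^+\|_{L^2}^2\|m^-\|_{L^2}^2\ls h^2.
\]
On the Fourier support of $u^+u^-$, the symbol of $\nabla_h$ is at most $2/\delta$ in modulus. Hence
\[
\|\nabla_h(u^+u^-)\|_{L^1_tL^2_x}\ls h\delta^{-1}=\delta^{3/2}\le\delta^s.
\]

\subsection{The higher-order term}
We estimate this term on the lattice. Since $V\in C^4$ and $|\rho|\ls1$, Taylor's theorem gives $|\mathcal R|\ls h^4|\rho|^3$. Thus
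\[
\|h^{-2}\nabla_h\mathcal R\|_{L^2_h}\le2h^{-3}\|\mathcal R\|_{L^2_h}\ls h\|\rho\|_{L^\infty_h}^2\|\rho\|_{L^2_h}\ls h\le\delta^s.
\]
All terms in \eqref{FG} are now estimated, and \eqref{cons3} follows.\qed

\section{Convergence to the KdV waves: proof of Theorem \ref{main}}\label{sec:conv}

Let $h_0$, $T_0$ and $(r,p)$ be given by Lemma \ref{lem:exist}. Then $r$ solves \eqref{FPU}. It is the only solution, since \eqref{FPU} is also a locally Lipschitz ordinary differential equation in $L^2_h$. It lies in $C^2_tH^s_h$, since for fixed $h$ the norms of $H^s_h$ and $L^2_h$ are equivalent.

Put $r_0^\pm=\frac12(r_0\mp p_0)$, so that $v^\pm(0)=w^\pm(0)=l_hr_0^\pm$. By Lemma \ref{lem:int}, $\|w^\pm(0)\|_{H^s}\le R$. Thus Theorem \ref{thm:KdV} and Proposition \ref{prop:cons} apply.

By \eqref{cons1}, there is $h_1=h_1(V,R,s,T)\in(0,h_0]$ such that $h^2|\rho|\le\eta$ whenever $h\le h_1$. For $h>h_1$, the estimate \eqref{continuum} is trivial: its left side is bounded by Lemmas \ref{lem:int} and \ref{lem:exist} and by \eqref{KPV}. So assume that $h\le h_1$.

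By Lemma \ref{lem:int} and \eqref{cons2} at $t=0$,
\[
\|r_0^\pm-u^\pm(0)\|_{L^2_h}\le\sqrt3\,\|v^\pm(0)-l_hu^\pm(0)\|_{L^2}\ls\delta^s.
\]
Since $r_0=r_0^++r_0^-$ and $p_0=r_0^--r_0^+$, it follows from \eqref{ansatz} and \eqref{cons1} that $e(0)\ls\delta^s+h^2\ls\delta^s$. Proposition \ref{prop:stab}, together with \eqref{cons1} and \eqref{cons3}, now gives $\sup_{|t|\le T}e(t)\ls\delta^s$. Using Lemma \ref{lem:int} and \eqref{cons2} once more, we conclude that for $|t|\le T$,
\[
\|l_hr-v^+-v^-\|_{L^2}\le\|r-\rho\|_{L^2_h}+\sum_\pm\|l_hu^\pm-v^\pm\|_{L^2}\ls\delta^s=h^{\frac{2s}5}.
\]
This is \eqref{continuum}. Finally, the function inside the norm in \eqref{small} is $h^2$ times the function in \eqref{continuum}, evaluated at $(h^3t,hx)$. This rescaling multiplies the $L^2_x$ norm by $h^{3/2}$, which proves \eqref{small}.\qed

\end{document}
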